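\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}

\title[Positivity of extensions without covers]
{Positivity of extensions of vector bundles without covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ejiri, Fujino, and Iwai showed that an extension of an ample line bundle
by a big line bundle can fail to be pseudo-effective. We give a short
proof, the same in all characteristics, by writing down such an extension
on the blow-up of the plane at one point. The verification comes down to
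the fact that the multiplicity of a plane curve at a point is at most its
degree. We also deduce their affirmative theorem on extensions from Serre
vanishing and Castelnuovo--Mumford regularity. Neither proof uses a cover,
a resolution, or the Frobenius morphism.
\end{abstract}

\maketitle

\section{Introduction}

Ampleness, nefness, bigness, and pseudo-effectivity all make sense for
vector bundles of any rank (see Section~\ref{sec:def}; the last two are
taken in the strong sense going back to Viehweg). Since vector bundles are
often built from smaller ones by extension, one meets the following
question.

\begin{prob}\label{prob}
Let $0\to\mathcal E'\to\mathcal E\to\mathcal E''\to0$ be a short exact
sequence of vector bundles on a projective variety. Which positivity
properties pass from $\mathcal E'$ and $\mathcal E''$ to $\mathcal E$?
\end{prob}

Ampleness and nefness do (see \cite{Har66} and \cite[Chapter~6]{Laz04}).
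Fulger and Ray \cite{FR23} found extensions in which the asymptotic base
loci grow, and asked what happens for bigness and pseudo-effectivity
\cite[Question~2.23]{FR23}. Ejiri, Fujino, and Iwai \cite{EFI} answered
with two theorems, and the purpose of this note is to prove both more
simply. The first is affirmative. It is stated in \cite{EFI} for normal
varieties, but we will not need normality.

\begin{thm}[{\cite[Theorem~1.2]{EFI}}]\label{thm:positive}
Let $0\to\mathcal G\to\mathcal E\to\mathcal L\to0$ be an exact sequence of
vector bundles on a projective variety $X$ over an algebraically closed
field, where $\mathcal L$ has rank one. Then $\mathcal E$ is
\begin{enumerate}[$(1)$]
\item pseudo-effective, provided that $\mathcal G$ is nef and $\mathcal L$
is pseudo-effective;
\item big, provided that $\mathcal G$ is ample and $\mathcal L$ is big.
\end{enumerate}
\end{thm}

The second, which is our main concern, shows that neither bigness nor
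pseudo-effectivity is closed under extensions.

\begin{thm}[{\cite[Theorem~1.3]{EFI}}]\label{thm:negative}
Over every algebraically closed field $k$, some smooth projective surface
$S$ carries an exact sequence of vector bundles
\[
0\to\mathcal L\to\mathcal V\to\mathcal M\to0
\]
in which $\mathcal L$ is a big line bundle, $\mathcal M$ is an ample line
bundle, and $\mathcal V$ is not pseudo-effective, and hence not big.
\end{thm}

As pointed out in \cite{EFI}, such a bundle $\mathcal V$ is almost nef, so
it also answers a question of Demailly, Peternell, and Schneider
\cite[Problem~6.6]{DPS01} in the negative (see Remark~\ref{rem:almost}).

The proof of Theorem~\ref{thm:negative} in \cite{EFI} starts from a
nonsplit extension on the Hirzebruch surface $\mathbb F_2$. It determines
the splitting type on the negative section and controls the sections of
symmetric powers by repeated restriction to that curve. To make the
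quotient ample, it then treats two cases. In characteristic zero it takes
a Bloch--Gieseker cover and uses results on pseudo-effectivity under
symmetric powers and under descent. In positive characteristic it takes a
Frobenius pullback.

We keep the last step of that proof, which is to show that a surjection
from a twisted symmetric power onto a line bundle kills all global
sections. The construction is different. Our $\mathcal V$ is the pullback
of an explicit bundle on $\PP^2$ to the blow-up of a point, twisted by a
multiple of the exceptional curve. The twist makes the quotient ample, yet
every section still comes from $\PP^2$, because sections of a vector
bundle extend across a point. No higher cohomology, splitting type, cover,
or case distinction is needed.

The ingredients are classical. The bundle on $\PP^2$ is an instance of
Serre's construction (cf.~\cite[Chapter~I, \S5]{OSS80}), and the negativity
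carried by an ideal sheaf of points was exploited by H\"oring and Peternell
\cite[Lemma~3.11 and Example~3.12]{HP20}. The closest later work that we
know of is Langer's, on non-proper varieties. He restricts the example of
\cite{EFI} to the complement of the negative section and obtains a
non-ample extension of ample line bundles \cite[Theorem~0.4]{La26a}. He
also reports, in the introduction of \cite{La26b}, that on the complement
of a subset of codimension at least two, an iterated extension of unitary
flat bundles need not be weakly flat. We therefore claim no priority for
the failure of positivity on open surfaces. Our point is that an
exceptional twist turns it directly into the projective statement of
Theorem~\ref{thm:negative}.

For Theorem~\ref{thm:positive}, the idea in \cite{EFI} is to pull the
extension back along a section of a twist of $\mathcal L$. That section is
produced by means of finite covers, together with resolutions or
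alterations, and positivity then has to be descended. We carry out the
same idea on $X$ itself, by shrinking the natural filtration of
$\Sym^n\mathcal E$.

\section{Definitions}\label{sec:def}

We work over an algebraically closed field $k$ of any characteristic, and
our terminology agrees with that of \cite{EFI}. Varieties are integral.
Let $\mathcal E$ be a vector bundle on a projective variety $X$, and write
$\PP(\mathcal E)$ for the bundle of its rank one quotients.

\begin{defn}
The bundle $\mathcal E$ is \emph{ample} (resp.~\emph{nef}) when the line
bundle $\cO_{\PP(\mathcal E)}(1)$ is. It is \emph{almost nef} when its
restriction is nef on every curve not contained in some fixed countable
union of proper subvarieties.
\end{defn}

\begin{defn}\label{defn:psef}
The bundle $\mathcal E$ is \emph{generically globally generated} when its
global sections span its fiber at the generic point of $X$. Fix an ample
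Cartier divisor $H$. We call $\mathcal E$ \emph{pseudo-effective} when,
for each integer $\alpha>0$, the bundle
$\Sym^{\alpha\beta}(\mathcal E)(\beta H)$ is generically globally
generated for some integer $\beta>0$. We call $\mathcal E$ \emph{big} when
$\Sym^n(\mathcal E)(-H)$ is pseudo-effective for some $n>0$.
\end{defn}

The choice of $H$ does not matter (cf.~\cite[Lemma~2.14]{Vie95}). Big
bundles and generically globally generated bundles are pseudo-effective.
For line bundles, these notions have their usual meaning.

\section{Proof of Theorem~\ref{thm:positive}}

Nothing in this section is used in Section~\ref{sec:negative}.

Fix a very ample divisor $H$ on $X$. A coherent sheaf $\mathcal F$ is
called \emph{regular} if $H^i(X,\mathcal F(-iH))=0$ for all $i>0$.
Extensions and direct summands of regular sheaves are clearly regular. We
use two standard facts.
\begin{enumerate}[(a)]
\item If $\mathcal F$ is regular, then it is globally generated, and
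$\mathcal F(tH)$ is regular for all $t\ge0$ \cite[Lecture~14]{Mum66}.
\item Let $\mathcal B$ be a vector bundle, let
$p\colon\PP(\mathcal B)\to X$ be the projection, and let $\xi$ be the
tautological class. Suppose that $m\xi+d\,p^*H$ is ample, where $m>0$ and
$d$ are integers. Then, for each line bundle $\mathcal N$, the sheaf
$\Sym^{mq}(\mathcal B)\otimes\mathcal N(dqH)$ is regular for all $q\gg0$.
\end{enumerate}
Fact (b) is Serre vanishing on $\PP(\mathcal B)$, since
$p_*\cO(n)=\Sym^n\mathcal B$ and $R^ip_*\cO(n)=0$ for $i>0$ and $n\ge0$.

\begin{lem}\label{lem}
Let $0\to\mathcal G\to\mathcal E\to\mathcal L\to0$ be as in
Theorem~\ref{thm:positive}. Let $\mathcal N$ be a line bundle, $D$ an
effective Cartier divisor, and $m,n$ positive integers. Put
$t_j:=\lfloor j/m\rfloor$. If
\[
\mathcal Q_j:=\Sym^{n-j}(\mathcal G)\otimes\mathcal L^j\otimes
\mathcal N(-t_jD)
\]
is regular for $0\le j\le n$, then $\Sym^n(\mathcal E)\otimes\mathcal N$
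is generically globally generated.
\end{lem}

\begin{proof}
The exact sequence induces a filtration by subbundles
\[
0=\mathcal F_{-1}\subset\mathcal F_0\subset\dots\subset\mathcal F_n
=\Sym^n(\mathcal E)\otimes\mathcal N
\]
with $\mathcal F_j/\mathcal F_{j-1}\cong
\Sym^{n-j}(\mathcal G)\otimes\mathcal L^j\otimes\mathcal N$. Put
$\mathcal K_j:=\sum_{i=0}^{j}\mathcal F_i(-t_iD)\subset\mathcal F_j$ and
$\mathcal K_{-1}:=0$. The map
$\mathcal K_j\to\mathcal F_j/\mathcal F_{j-1}$ has image $\mathcal Q_j$
and kernel
\[
\mathcal K_{j-1}+\bigl(\mathcal F_j(-t_jD)\cap\mathcal F_{j-1}\bigr)
=\mathcal K_{j-1}+\mathcal F_{j-1}(-t_jD)=\mathcal K_{j-1}.
\]
The first equality holds because $\mathcal F_{j-1}$ is locally a direct
summand of $\mathcal F_j$, and the second because $t_j\ge t_{j-1}$. Thus
$\mathcal K_n$ is an iterated extension of the $\mathcal Q_j$. It is
therefore regular, and so globally generated. Outside $D$ it coincides
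with $\mathcal F_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
In both parts we write $j=mt+r$ with $0\le r<m$, so that $t=t_j$.

(1) Fix $\alpha>0$. As $\mathcal L$ is pseudo-effective, there are an
integer $d>0$ and an effective Cartier divisor $D$ with
$\cO_X(D)\cong\mathcal L^m(dH)$, where $m:=2\alpha d$. The bundle
$\mathcal B:=\mathcal G\oplus\cO_X$ is nef. Hence
\[
m\xi+d\,p^*H=\tfrac dc(\xi+c\,p^*H)+\bigl(m-\tfrac dc\bigr)\xi
\qquad(c\gg0)
\]
is the sum of an ample class and a nef class, so it is ample. We have
$\Sym^{mq}\mathcal B=\bigoplus_{a=0}^{mq}\Sym^a\mathcal G$, so (b) gives a
$q>0$ such that
\[
\Sym^a(\mathcal G)\otimes\mathcal L^r(dqH)
\quad\text{is regular for $0\le a\le mq$ and $0\le r<m$.}
\]
Put $\beta:=2dq$, $n:=\alpha\beta=mq$, and $\mathcal N:=\cO_X(\beta H)$.
For $0\le j\le n$ we have $t\le q$, so
\[
\mathcal Q_j\cong
\Sym^{n-j}(\mathcal G)\otimes\mathcal L^r\bigl(d(2q-t)H\bigr)
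\]
is regular by (a). By Lemma~\ref{lem},
$\Sym^{\alpha\beta}(\mathcal E)(\beta H)$ is generically globally
generated.

(2) As $\mathcal L$ is big, there are an integer $m>0$ and an effective
Cartier divisor $D$ with $\cO_X(D)\cong\mathcal L^m(-H)$. The bundle
$\mathcal B:=\mathcal G\oplus\cO_X(H)$ is ample, being a direct sum of
ample bundles \cite[Proposition~2.2]{Har66}, and
$\Sym^q\mathcal B=\bigoplus_{a+t=q}\Sym^a(\mathcal G)(tH)$. Applying (b)
to the ample class $\xi$, we get a $q_0>0$ such that
\[
\Sym^a(\mathcal G)\otimes\mathcal L^r\bigl((t-1)H\bigr)
\]
is regular whenever $a,t\ge0$, $a+t\ge q_0$, and $0\le r<m$. Put
$n:=m(q_0+1)$ and $\mathcal N:=\cO_X(-H)$. Then $\mathcal Q_j$ is the
displayed sheaf with $a=n-j$, and it is regular because
$m(a+t)\ge a+mt=n-r>mq_0$. By Lemma~\ref{lem}, $\Sym^n(\mathcal E)(-H)$ is
generically globally generated, so $\mathcal E$ is big.
\end{proof}

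\section{Proof of Theorem~\ref{thm:negative}}\label{sec:negative}

Let $x,y,z$ be homogeneous coordinates on $\PP^2$, and let $\mathfrak m$
be the ideal sheaf of the point $P:=(0:0:1)$. Define $\mathcal W$ by the
exact sequence
\[
0\to\cO_{\PP^2}(-4)\xrightarrow{\,(x^3,\,y^3,\,z^5)\,}
\cO_{\PP^2}(-1)^{\oplus2}\oplus\cO_{\PP^2}(1)\to\mathcal W\to0.
\]
The three forms have no common zero, so $\mathcal W$ is a vector bundle of
rank two, with determinant $\cO_{\PP^2}(3)$. The map
$(a,b,c)\mapsto y^3a-x^3b$ vanishes on $\cO_{\PP^2}(-4)$ and so induces
\[
\varphi\colon\mathcal W\to\cO_{\PP^2}(2).
\]
Its image is $\mathcal I(2)$, where $\mathcal I\subset\mathfrak m^3$ is
the ideal sheaf generated by $x^3$ and $y^3$.

Let $\pi\colon S\to\PP^2$ be the blow-up of $P$, with exceptional curve
$C$, and let $\ell$ be the pullback of a line. Then
$\mathcal I\cdot\cO_S=\cO_S(-3C)$. Indeed, on the chart $z=1$, $y=ux$ we
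have $(x^3,y^3)=(x^3)$, and the other chart is symmetric. Hence
$\pi^*\varphi$ maps $\pi^*\mathcal W$ onto $\cO_S(2\ell-3C)$. Twisting by
$2C$, we get a surjection
\[
\mathcal V:=(\pi^*\mathcal W)(2C)\twoheadrightarrow
\mathcal M:=\cO_S(H),\qquad H:=2\ell-C.
\]
Since $\det\mathcal V\cong\cO_S(3\ell+4C)$, its kernel is the line bundle
\[
\mathcal L\cong\det\mathcal V\otimes\mathcal M^{-1}\cong\cO_S(\ell+5C).
\]
The bundle $\mathcal M$ is ample, as it is the restriction of $\cO(1,1)$
to $S\subset\PP^2\times\PP^1$. The bundle $\mathcal L$ is big, as
$\mathcal L^2(-H)\cong\cO_S(11C)$ has a nonzero section.

It remains to see that $\mathcal V$ is not pseudo-effective. For
$\beta>0$, consider the surjection
\[
\sigma\colon\Sym^{3\beta}(\mathcal V)(\beta H)\twoheadrightarrow
\cO_S(4\beta H).
\]
Over $U:=S\setminus C=\PP^2\setminus\{P\}$, it is identified with the
restriction of the map
\[
\Sym^{3\beta}(\mathcal W)(2\beta)\to
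\mathfrak m^{9\beta}(8\beta)\subset\cO_{\PP^2}(8\beta)
\]
induced by $\varphi$. Let $s$ be a global section of
$\Sym^{3\beta}(\mathcal V)(\beta H)$. Since $P$ has codimension two in the
smooth surface $\PP^2$, the section $s|_U$ extends to a global section of
the vector bundle $\Sym^{3\beta}(\mathcal W)(2\beta)$. The image of this
extension is a form of degree $8\beta$ that vanishes to order at least
$9\beta$ at $P$, and such a form is zero. Thus $\sigma(s)$ vanishes on
$U$ for every $s$.

Consequently, $\Sym^{3\beta}(\mathcal V)(\beta H)$ is not generically
globally generated for any $\beta>0$, and the condition in
Definition~\ref{defn:psef} fails for $\alpha=3$. \qed

\begin{rem}\label{rem:almost}
Both $\mathcal L$ and $\mathcal M$ have positive degree on every
irreducible curve other than $C$, so $\mathcal V$ is ample on every such
curve. In particular, $\mathcal V$ is almost nef without being
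pseudo-effective.
\end{rem}

\begin{rem}
The surface $S\cong\mathbb F_1$ and the extension are defined over
$\mathbb Z$. The Picard number of $S$ is two, which is the smallest
possible in Theorem~\ref{thm:negative}. Indeed, when the Picard number is
one, a big line bundle is ample, and an extension of ample bundles on a
projective variety is ample \cite[Corollary~3.4]{Har66}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{DPS01}
J.-P. Demailly, T.~Peternell, and M.~Schneider.
\newblock Pseudo-effective line bundles on compact K\"ahler manifolds.
\newblock {\em Int. J. Math.}, 12(6):689--741, 2001.

\bibitem{EFI}
S.~Ejiri, O.~Fujino, and M.~Iwai.
\newblock Positivity of extensions of vector bundles.
\newblock arXiv:2307.05022, 2023.

\bibitem{FR23}
M.~Fulger and N.~Ray.
\newblock Positivity and base loci for vector bundles revisited.
\newblock arXiv:2303.13201, 2023.

\bibitem{Har66}
R.~Hartshorne.
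\newblock Ample vector bundles.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 29:63--94, 1966.

\bibitem{HP20}
A.~H\"oring and T.~Peternell.
\newblock A nonvanishing conjecture for cotangent bundles.
\newblock arXiv:2006.05225, 2020.

\bibitem{La26a}
A.~Langer.
\newblock Ample vector bundles on non-proper schemes.
\newblock arXiv:2608.29320, 2026.

\bibitem{La26b}
A.~Langer.
\newblock Weak positivity and weak flatness of vector bundles.
\newblock arXiv:2609.32751, 2026.

\bibitem{Laz04}
R.~Lazarsfeld.
\newblock {\em Positivity in Algebraic Geometry II}, volume~49 of
{\em Ergeb. Math. Grenzgeb. (3)}.
\newblock Springer, 2004.

\bibitem{Mum66}
D.~Mumford.
\newblock {\em Lectures on Curves on an Algebraic Surface}, volume~59 of
{\em Ann. of Math. Stud.}
\newblock Princeton University Press, 1966.

\bibitem{OSS80}
C.~Okonek, M.~Schneider, and H.~Spindler.
\newblock {\em Vector Bundles on Complex Projective Spaces}, volume~3 of
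{\em Progr. Math.}
\newblock Birkh\"auser, 1980.

\bibitem{Vie95}
E.~Viehweg.
\newblock {\em Quasi-projective Moduli for Polarized Manifolds}, volume~30
of {\em Ergeb. Math. Grenzgeb. (3)}.
\newblock Springer, 1995.

\end{thebibliography}
\end{document}
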